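\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{The dodecahedron theorem for perturbed distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nozaki and Shinohara proved that a subset of $\R^3$ with five distances has at most $20$ points, with equality only for the regular dodecahedron. We extend this theorem to distance functions that are only approximately Euclidean, with no restriction on the ratios of the distances. If the approximation is of second order, the maximum is still $20$, and every extremal set is close to a dodecahedron. This covers small subsets of every Riemannian $3$-manifold. If it is of first order, the maximum is exactly $21$. This covers norms close to the Euclidean one and nearly $5$-distance sets. We also show that a $6$-distance set in $\R^3$ has at most $44$ points.
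\end{abstract}

\textbf{Key words}: Distance sets, dodecahedron, nearly equal distances, stability.

\section{Introduction}

A finite subset of a metric space is an \emph{$s$-distance set} if exactly $s$ nonzero distances occur in it. Let $g_d(s)$ be the largest size of a subset of $\R^d$ with at most $s$ distances. In general $g_d(s)\le\binom{d+s}{s}$ \cite{BBS,B84}. For large $s$, the order of $g_3(s)$ is $s^{3/2}$ according to the recent preprint \cite{OAI}; see also \cite{TYZ}. Exact values are known only in small cases, and those we need are listed in Table~\ref{tb:1}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$s$&1&2&3&4&5\\ \hline
$g_2(s)$&3&5&7&9&12\\
$g_3(s)$&4&6&12&13&20\\ \hline
\end{tabular}
\caption{Known values \cite{ES66,EF96,NS,Spre,SO20}}\label{tb:1}
\end{table}

We identify a polygon or polyhedron with its vertex set, and use the following classifications.

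\begin{theorem}[\cite{EF96,Spre,SO20,NS}]\label{thm:known}
\leavevmode
\begin{itemize}
\item[{\rm (1)}] A planar $2$-distance set with $5$ points is a regular pentagon. A planar $3$-distance set with $7$ points is a regular heptagon or a regular hexagon with its center.
\item[{\rm (2)}] A $3$-distance set in $\R^3$ with $12$ points is a regular icosahedron.
\item[{\rm (3)}] A subset of $\R^3$ with at least $20$ points and at most five distances is a regular dodecahedron.
\end{itemize}
\end{theorem}

Part (3) is the dodecahedron theorem of Nozaki and Shinohara \cite{NS}. Its proof solves polynomial systems, and so concerns exactly Euclidean distances. Compactness extends it to approximate distances as long as their ratios stay bounded. Without such a bound the extension fails. Let $P$ be a regular hexagon of side $1$ with its center, and put
\begin{equation}\label{eq:prism}
X_L=P\times\{0,L,2L\}\subset\R^3 .
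\end{equation}
This set has $21$ points, and each of its distances is within $2/L$ of one of $1,\sqrt3,2,L,2L$.

Products like \eqref{eq:prism} were studied by Erd\H{o}s, Makai and Pach \cite{EMP} and by Frankl and Kupavskii \cite{FK}. Let $M_s(d)$ be the largest $n$ such that, for every $\eps>0$, some $n$ points of $\R^d$ have all their distances at least $1$ and covered by $s$ intervals of length $\eps$. Frankl and Kupavskii proved $M_s(d)=g_d(s)$ when $s\le3$, and when $d$ is large in terms of $s$. They conjectured that products are optimal apart from finitely many pairs $(s,d)$. Their theorem does not cover $(s,d)=(5,3)$.

We determine how far Theorem~\ref{thm:known}~(3) survives a perturbation. A \emph{distance function} on a finite set $X\subset\R^3$ is a symmetric map $\rho:X\times X\to[0,\infty)$ that vanishes on the diagonal. We do not require the triangle inequality. The \emph{distances} of $\rho$ are its values on pairs of distinct points. We consider two conditions, each for all $x,x',z,z'\in X$:
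\begin{gather}
\bigl|\rho(x,z)-\rho(x',z)-(|x-z|-|x'-z|)\bigr|\le\eps|x-x'|,\tag{A}\\
\bigl|\rho(x,z')^2+\rho(x',z)^2-\rho(x,z)^2-\rho(x',z')^2-2\langle x-x',z-z'\rangle\bigr|\le\eps|x-x'|\,|z-z'|.\tag{B}
\end{gather}
The Euclidean distance satisfies both with $\eps=0$. Condition (A) controls the first differences of $\rho$, and (B) controls the mixed second differences of $\rho^2$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\rho$ be a distance function on $X\subset\R^3$ with at most five distances.
\begin{itemize}
\item[{\rm (1)}] There is an absolute constant $\eps>0$ such that {\rm (A)} implies $|X|\le21$. The value $21$ is attained for every $\eps>0$.
\item[{\rm (2)}] For every $\eta>0$ there is $\eps>0$, depending only on $\eta$, with the following property. If {\rm (B)} holds and $|X|\ge20$, then there is a bijection $\phi$ from $X$ to a regular dodecahedron such that $|x-\phi(x)|\le\eta\diam X$ for all $x$. Moreover, two pairs have the same value of $\rho$ exactly when their images have the same length. In particular $|X|=20$.
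\end{itemize}
\end{theorem}

Theorem~\ref{thm:known}~(3) is the Euclidean case of (2), and it is one of the inputs of our proof. We state three consequences.

\begin{corollary}\label{cor:near}
There is $\eps>0$ such that the following holds for every finite $X\subset\R^3$ whose distances are at least $1$. If $|X|\ge21$, then $X$ has six distances whose squares pairwise differ by more than $\eps$. If $|X|\ge22$, then $X$ has six distances that pairwise differ by more than $\eps$. Moreover, $M_5(3)=21$.
\end{corollary}

\begin{corollary}\label{cor:norm}
There is $\delta>0$ such that, for every norm on $\R^3$ with $|x|\le\|x\|\le(1+\delta)|x|$, a $5$-distance set has at most $21$ points. For every $\delta>0$, some such norm attains $21$.
\end{corollary}

\begin{corollary}\label{cor:riem}
Every point of a smooth Riemannian $3$-manifold has a neighborhood in which each $5$-distance set has at most $20$ points. In the sphere $S^3$ and in hyperbolic space $H^3$, a $5$-distance set of sufficiently small diameter with $20$ points is a regular dodecahedron. Both spaces contain $5$-distance sets with $21$ points, so the condition on the diameter is needed.
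\end{corollary}

For six distances, the dodecahedron with its center gives $g_3(6)\ge21$. The only upper bound we know in the literature is $\binom96=84$.

\begin{theorem}\label{thm:six}
We have $g_3(6)\le44$.
\end{theorem}

We do not determine $g_3(6)$, and our proof gives no numerical value for $\eps$ in Theorem~\ref{thm:main}. No computer search is used beyond the cited results.

To prove Theorem~\ref{thm:main}, we let $\eps\to0$ and split $X$ into clusters that shrink to points. The clusters, and their orthogonality to the large-scale shape, appear already in \cite{FK}. The main difficulty is that several values of $\rho$ may merge in the limit, in which case orthogonality can fail. We measure the failure by chains in a partial order, and show that such limits have at most $19$ points.

Section 2 introduces the limits and the chain inequality. Section 3 treats at most four distances. In Section 4 we treat five distances and prove Theorem~\ref{thm:main}. The corollaries are proved in Section 5, and Theorem~\ref{thm:six} in Section 6.

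\section{Configurations and their skeletons}

\begin{lemma}\label{lem:BA}
If {\rm (B)} holds with $\eps\le1$, then {\rm (A)} holds with $4\eps$.
\end{lemma}
\begin{proof}
Put $E(x,z)=\rho(x,z)^2-|x-z|^2$. Taking $z=x$, $z'=x'$ in (B) gives $|E(x,x')|\le\frac\eps2|x-x'|^2$, and hence $|\rho(x,x')-|x-x'||\le\frac\eps2|x-x'|$. Let $l$ and $\Delta$ be the sum and the difference of $|x-z|$ and $|x'-z|$, and define $l',\Delta'$ in the same way from $\rho$. Taking $z'=x$ in (B) gives $|E(x,z)-E(x',z)|\le\frac32\eps|x-x'|l$. Now
\[(\Delta'-\Delta)l'=E(x,z)-E(x',z)+\Delta(l-l').\]
The claim follows from $|\Delta|\le|x-x'|$, $|l-l'|\le\frac\eps2l$ and $l'\ge l/2$.
\end{proof}

A \emph{configuration} is a finite set $S$ with a sequence of embeddings into $\R^3$, and a sequence of distance functions satisfying (A) with constants tending to $0$, such that:
\begin{itemize}
\item whether two pairs have the same value of $\rho$ is independent of the term of the sequence;
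\item for $x\ne z$, the unit vector $(x-z)/|x-z|$ converges to a vector $u(x,z)$;
\item every ratio of two Euclidean distances converges in $[0,\infty]$.
\end{itemize}
These three properties can always be arranged by passing to a subsequence. We omit the index of the sequence. Subsets of configurations are configurations.

The classes of pairs with equal $\rho$ are the \emph{colors} of $S$. Let $V(S)$ be the span of all $u(x,z)$, and put $\dim S=\dim V(S)$. Let $N_d(k)$ be the supremum of the sizes of configurations of dimension at most $d$ with at most $k$ colors. Thus $N_0(k)=1$.

Suppose $|S|\ge2$, and fix $x_0\in S$. The points $(x-x_0)/\diam S$ converge. The set $Y$ of their limits is the \emph{skeleton} of $S$, and the points with limit $y$ form the \emph{cluster} $S_y$. We call $S$ \emph{degenerate} if some cluster has more than one point. Let $U$ be the span of the differences of $Y$, and let $W=\sum_yV(S_y)$. Then $V(S)=U+W$.

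By (A) with $z=x'$, we have $\rho(x,x')/|x-x'|\to1$. So $\rho(x,z)/\diam S\to|y-y'|$ for $x\in S_y$ and $z\in S_{y'}$. Each color therefore occurs either only inside clusters, or only between clusters at one fixed distance in $Y$. We use the following notation throughout.
\begin{itemize}
\item $e=\dim U$, and $a$ is the number of distances of $Y$.
\item $r_\delta+1$ is the number of colors belonging to the distance $\delta$ of $Y$, and $r=\sum_\delta r_\delta$.
\item $j$ is the number of colors inside clusters.
\end{itemize}
Then $S$ has $a+r+j$ colors, and it is degenerate exactly when $j\ge1$.

For $v\neq0$, write $x\prec_vx'$ if $\langle u(x',x),v\rangle>0$. This means that $\langle x'-x,v\rangle\ge c|x'-x|>0$ eventually, for some $c>0$. By the triangle inequality, $\prec_v$ is a strict partial order. Let $\lambda(S,v)$ be the largest size of a chain. If $S$ is nondegenerate, this is the number of values of $\langle\cdot,v\rangle$ on $Y$.

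\begin{lemma}\label{lem:chains}
\leavevmode
\begin{itemize}
\item[{\rm (1)}] For any $v_1,\dots,v_l$, the set $S$ is a union of at most $\prod_i\lambda(S,v_i)$ subsets $T$ with $V(T)\perp v_1,\dots,v_l$.
\item[{\rm (2)}] If $\lambda(S,v)\le2$, then $v\perp U$ or $v\perp W$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Group the points by the size of the longest $\prec_v$-chain ending at them. This gives $\lambda(S,v)$ antichains, and an antichain $T$ has $V(T)\perp v$. Intersect these partitions for $v_1,\dots,v_l$.

(2) Otherwise some $S_y$ contains a chain of two points, and some $y'$ has $\langle y'-y,v\rangle\ne0$. A point of $S_{y'}$ extends the chain.
\end{proof}

For distinct $y,y'\in Y$, put $\lambda(y,y')=\lambda(S_y,y-y')$.

\begin{lemma}\label{lem:key}
If $|y-y'|=\delta$, then $\lambda(y,y')+\lambda(y',y)\le r_\delta+2$.
\end{lemma}
\begin{proof}
Let $v=(y-y')/\delta$. For distinct $x,x'\in S_y$ and $z\in S_{y'}$ we have
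\[\frac{|x'-z|-|x-z|}{|x'-x|}=\Bigl\langle\frac{x'-x}{|x'-x|},\frac{x'+x-2z}{|x'-z|+|x-z|}\Bigr\rangle\longrightarrow\langle u(x',x),v\rangle .\]
By (A), $x\prec_vx'$ implies that $\rho(x,z)<\rho(x',z)$ eventually. Take a $\prec_v$-chain $x_1,\dots,x_p$ in $S_y$ and a $\prec_{-v}$-chain $z_1,\dots,z_q$ in $S_{y'}$. Eventually
\[\rho(x_1,z_1)<\dots<\rho(x_p,z_1)<\rho(x_p,z_2)<\dots<\rho(x_p,z_q).\]
So at least $p+q-1$ colors belong to $\delta$.
\end{proof}

We say that $y'$ is \emph{flat for} $y$ if $\lambda(y,y')=1$, that is, if $V(S_y)\perp y-y'$. Let $f(y)$ be the number of points that are flat for $y$. If $r_\delta=0$, then two points at distance $\delta$ are flat for each other.

Suppose that $r_\delta\le1$ for all $\delta$. Then every $\lambda(y,y')$ is at most $2$, and of any two points one is flat for the other. Hence
\begin{equation}\label{eq:T}
\sum_{y\in T}f(y)\ge\binom{|T|}2\qquad(T\subset Y).
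\end{equation}
In particular, one of the following holds:
\begin{equation}\label{eq:alt}
\begin{cases}
f\ge1\text{ everywhere, and }f=1\text{ at no more than three points};\\
f=0\text{ at exactly one point, and }f=1\text{ at no more than one point}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:product}
Suppose $\dim S\le d$.
\begin{itemize}
\item[{\rm (1)}] If $r=0$, then $W\perp U$ and $|S|\le g_e(a)N_{d-e}(j)$.
\item[{\rm (2)}] If $e=1$, then $|S|\le(a+r+1)N_{d-1}(j)$. In particular $N_1(k)\le k+1$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Every other point is flat for $y$, and the vectors $y-y'$ span $U$.

(2) List $Y$ in order as $y_0,\dots,y_l$, and put $\lambda_i=\lambda(S_{y_i},y_1-y_0)$. The distances $|y_i-y_0|$ are distinct, so $l\le a$. Lemma~\ref{lem:key} gives $\sum_{i=1}^l(\lambda_0+\lambda_i)\le r+2l$. Hence
\[\sum_{i=0}^l\lambda_i\le r+2l-(l-1)\lambda_0\le a+r+1 .\]
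Now apply Lemma~\ref{lem:chains}~(1) to each cluster.
\end{proof}

\section{Configurations with at most four colors}

We call a nondegenerate configuration a \emph{pentagon} if its skeleton is a regular pentagon. A pentagon has $\lambda(S,v)\ge3$ unless $v$ is normal to its plane.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{itemize}
\item[{\rm (1)}] If $S$ has at most one color, then $|S|=\dim S+1$.
\item[{\rm (2)}] $N_3(2)\le6$. If $S$ has at most two colors and $\dim S\le2$, then $|S|\le4$ or $S$ is a pentagon.
\item[{\rm (3)}] $N_3(3)\le12$ and $N_2(3)\le7$. Let $S$ be degenerate with at most three colors. If $\dim S\le2$, then $|S|\le6$. If $|S|\ge10$, then either $S$ contains a pentagon, or $e=3$, $|Y|=4$ and $j=1$.
\item[{\rm (4)}] $N_2(4)\le9$.
\end{itemize}
\end{lemma}
\begin{proof}
A configuration with one color is nondegenerate, and its skeleton is a regular simplex. This gives (1). For nondegenerate $S$, the other claims follow from Table~\ref{tb:1} and Theorem~\ref{thm:known}. So let $S$ be degenerate, and put $d=\dim S$.

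(2) Here $a=j=1$ and $r=0$. Thus $|S|\le(e+1)(d-e+1)$ with $1\le e<d$.

(3) Suppose $r=0$. If $d=2$, Lemma~\ref{lem:product} gives $|S|\le(a+1)(j+1)\le6$. If $d=3$, it gives the bounds $2\cdot5$ and $3\cdot3$ for $e=1$, and $3\cdot3$ and $5\cdot2$ for $e=2$. The value $10$ requires a cluster to be a pentagon, or $Y$ to be a regular pentagon. In either case $S$ contains a pentagon.

Suppose $r=1$. Then $a=j=1$ and $Y$ is a regular simplex, so $|S_y|\le d+1-f(y)$. By \eqref{eq:T},
\[|S|\le(e+1)(d+1)-\binom{e+1}2 .\]
This is at most $6$ if $d\le2$. If $d=3$, it equals $7,9,10$ for $e=1,2,3$.

(4) If $e=1$, then $|S|\le(a+r+1)(j+1)\le9$. Let $e=2$. Then $r\ge1$, since $S$ is degenerate.

If $a=1$, then $Y$ is a triangle. For $j=1$ we get $|S|\le9$. For $j=2$ we have $r=1$ and $|S_y|\le2^{2-f(y)}$, so $|S|\le7$ by \eqref{eq:alt}.

If $a=2$, then $r=j=1$. A cluster has at most $3$ points, and at most $2$ unless $f(y)=0$. So $|Y|\le4$ gives $|S|\le9$. Otherwise $Y$ is a regular pentagon, and one of its distances has $r_\delta=0$. Each vertex then has two flat points in independent directions. So all clusters are single points, a contradiction.
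\end{proof}

We next record some facts about exact distance sets.

\begin{lemma}\label{lem:exact}
Let $Y\subset\R^3$ be a noncollinear set with at most three distances.
\begin{itemize}
\item[{\rm (1)}] If $Y$ has at most two distances, then no three of its points are collinear.
\item[{\rm (2)}] No line contains four points of $Y$, and no two parallel lines contain three points each.
\item[{\rm (3)}] If $|Y|\ge8$ and seven points of $Y$ are coplanar, then $|Y|=8$. The seven points form one of the $7$-point sets in Theorem~{\rm\ref{thm:known}~(1)}.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $p_0,p_1,p_2\in Y$ are equally spaced on a line with step $1$, and that $1$ and $2$ are the two smallest distances of $Y$. For $q\in Y$ off the line,
\begin{equation}\label{eq:median}
|q-p_0|^2+|q-p_2|^2=2|q-p_1|^2+2 .
\end{equation}
The left side cannot be $4$, so $|q-p_1|\ne1$. Also, $|q-p_1|$ is not the largest distance. Hence $Y$ has three distances and $|q-p_1|=2$. Three collinear points with two distances are equally spaced, so (1) follows.

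(2) Four collinear points $p_0,\dots,p_3$ would be equally spaced, say with distances $1,2,3$. Then $|q-p_1|=|q-p_2|=2$, and \eqref{eq:median} gives $|q-p_0|^2=6$, which is impossible.

Now take triples on two parallel lines. Their endpoints form a trapezoid, whose longer diagonal exceeds the shorter parallel side. So the shorter triple uses only the two smallest distances, and it is equally spaced. By the first paragraph, the three points of the other line are equidistant from its middle point. This is impossible.

(3) The second claim is Theorem~\ref{thm:known}~(1). Scale the polygon to circumradius $1$, and let $c$ be its center. Any further point $q$ is off the plane, because $g_2(3)=7$.

Suppose that $q$ is off the axis of the polygon. Then each distance from $q$ is taken by at most two vertices, which excludes the heptagon. For the hexagon, each of the squared distances $1,3,4$ occurs twice. So $16=6(|q-c|^2+1)$, which is also impossible.

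Thus $q$ is on the axis, at some height $h$. For the hexagon, $h=\pm\sqrt3$, and these two points are more than $2$ apart. The heptagon has distances $0.867\dots$, $1.563\dots$, $1.949\dots$, so $h=\pm1.202\dots$ or $\pm1.673\dots$. Two such points are at distance $0.47\dots$ or more than $2.4$. In both cases there is only one $q$.
\end{proof}

The last two lemmas of this section bound configurations that have only short chains.

\begin{lemma}\label{lem:two}
Let $S$ have at most three colors. Let $v_1,v_2$ be independent vectors with $\lambda(S,v_1),\lambda(S,v_2)\le2$. Then $|S|\le9$, and $|S|\le6$ if $\lambda(S,v_1)=1$.
\end{lemma}
\begin{proof}
Let $S$ be nondegenerate. Then $Y$ lies on four parallel lines, and on two if $\lambda(S,v_1)=1$. If $Y$ is collinear, then $|S|\le4$. Otherwise Lemma~\ref{lem:exact}~(2) gives the bounds $9$ and $5$.

Let $S$ be degenerate. The second claim is part of Lemma~\ref{lem:small}~(3). Suppose $|S|\ge10$. Since $v_1$ and $v_2$ are not normal to a common plane, $S$ contains no pentagon. Hence $U=\R^3$, $|Y|=4$ and $j=1$. Lemma~\ref{lem:chains}~(2) gives $W\perp v_1,v_2$. So every cluster has at most two points, a contradiction.
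\end{proof}

\begin{lemma}\label{lem:three}
Let $S$ have at most two colors, and let $v_1,v_2,v_3$ be unit vectors at mutual angles $\pi/3$. Put $\lambda_i=\lambda(S,v_i)$ and $\Lambda=\lambda_1+\lambda_2+\lambda_3$. Then $|S|\le\Lambda-2$ if $\Lambda\ne7$, and $|S|\le\Lambda-1$ if $\Lambda=7$.
\end{lemma}
\begin{proof}
We have $|S|\le6$ and $|S|\le\lambda_1\lambda_2\lambda_3$. This settles $\Lambda\ge7$ and the triples $(\lambda_1,\lambda_2,\lambda_3)=(1,1,m)$. For $(1,2,3)$, we have $V(S)\perp v_1$, and $S$ is not a pentagon since $\lambda_2=2$. So $|S|\le4$. Up to order, it remains to exclude
\begin{center}
(i) the triple $(1,2,2)$ with $|S|=4$;\qquad (ii) the triple $(2,2,2)$ with $|S|\ge5$.
\end{center}

Suppose that $S$ is degenerate. Then $r=0$, so $V(S)$ is the orthogonal sum of the nonzero spaces $U$ and $W$. We have $V(S)=v_1^\perp$ in (i), and $V(S)=\R^3$ in (ii) by Lemma~\ref{lem:small}~(2). By Lemma~\ref{lem:chains}~(2), the projection of each $v_i$ to $V(S)$ lies in $U$ or in $W$. In both cases no two nonzero projections are orthogonal, so they all lie in the same summand. But they span $V(S)$, a contradiction.

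Suppose that $S$ is nondegenerate. Then $Y$ consists of vertices of a parallelepiped whose edges $b_1,b_2,b_3$ are positive multiples of the basis dual to $v_1,v_2,v_3$. The angle between any two $b_i$ has cosine $-1/3$.

In (i), $Y$ is a parallelogram with sides $b_2,b_3$. Its long diagonal exceeds the other three lengths, so these three are equal. This forces the angles $\pi/3$ and $2\pi/3$, a contradiction.

In (ii), we apply the pigeonhole principle to five of the eight vertices. Every $|b_i|$ is a distance of $Y$. For all $i\ne l$, one of $|b_i\pm b_l|$ is a distance of $Y$. Finally, $Y$ contains two opposite vertices.

Two of the $|b_i|$ are equal, say $|b_1|=|b_2|=1$. Then the squared distances of $Y$ are $1$ and some $g\in\{4/3,8/3\}$. If $|b_3|^2=g$, then $|b_1\pm b_3|^2=1+g\mp\frac23\sqrt g$ is irrational. So $|b_3|=1$. The main diagonals now have squared lengths $1$ and $11/3$, so we may assume that $Y$ contains $0$ and $b_1+b_2+b_3$. Every other vertex has squared distance $4/3$ from one of these, so $g=4/3$. The other six vertices form a $6$-cycle of edges, in which nonadjacent vertices have squared distance $8/3$ or $11/3$. Any three of them include a nonadjacent pair, a contradiction.
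\end{proof}

\section{Configurations with five colors}

The following theorem handles the limits in which several colors merge into one distance of the skeleton.

\begin{theorem}\label{thm:split}
A degenerate configuration $S$ with at most five colors and $r\ge1$ has at most $19$ points.
\end{theorem}
\begin{proof}
We have $a,r,j\ge1$ and $a+r+j\le5$.

\medskip\noindent\emph{Case 1: $e=1$.}
If $a+r=4$, Lemma~\ref{lem:product}~(2) gives $|S|\le5\cdot3$. If $a+r=3$, then $|Y|\le3$ and $j\le2$, so $|S|\le3\cdot6$. If $a=r=1$, there are two clusters. By \eqref{eq:T}, one of them has dimension at most $2$. So $|S|\le N_3(3)+N_2(3)\le19$.

From now on $e\ge2$.

\medskip\noindent\emph{Case 2: $a=1$.}
Here $Y$ is an equilateral triangle or a regular tetrahedron. If $r=3$, then $j=1$ and $|S|\le4\cdot4$.

Let $r=2$, so that $j\le2$. A triangle gives $|S|\le3\cdot6$. For a tetrahedron, put $\Lambda_y=\sum_{y'}\lambda(y,y')$. Lemma~\ref{lem:key} gives $\sum_y\Lambda_y\le6\cdot4=24$, so at most three $\Lambda_y$ equal $7$. By Lemma~\ref{lem:three}, $|S|\le24-8+3=19$.

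Let $r=1$, so that $j\le3$. For a tetrahedron we have $|S_y|\le2^{3-f(y)}$, and \eqref{eq:alt} gives $|S|\le16$. For a triangle, Lemma~\ref{lem:two} and $N_1(3)\le4$ give $|S_y|\le9,6,4$ when $f(y)=0,1,2$. By \eqref{eq:alt}, $|S|\le\max\{6+6+6,\ 9+6+4\}=19$.

\medskip\noindent\emph{Case 3: $a=2$.}
We have $|Y|\le6$, and no three points of $Y$ are collinear by Lemma~\ref{lem:exact}~(1). Hence $\dim S_y\le3-\min\{f(y),2\}$.

Let $r=1$, so that $j\le2$ and every $\lambda(y,y')$ is at most $2$. No cluster is a pentagon, because the vectors $y-y'$ are not all parallel. Thus $|S_y|\le6,4,3$ when $f(y)=0$, $f(y)=1$, $f(y)\ge2$ respectively. If $|Y|\le5$, then \eqref{eq:alt} gives $|S|\le15+4$.

If $|Y|=6$, then $e=3$. A cluster of dimension $1$ is then a chain for some $y-y'$, so it has only two points. Now \eqref{eq:alt} gives $|S|\le12+6$.

Let $r=2$, so that $j=1$. Put $\sigma=\sum_y\min\{f(y),2\}$. Then $|S|\le4|Y|-\sigma$. If both distances have $r_\delta=1$, then \eqref{eq:alt} gives $\sigma\ge2|Y|-3$, and $|S|\le15$.

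Otherwise $r_\delta=2$ and $r_{\delta'}=0$, where $\delta,\delta'$ are the distances of $Y$. Let $H$ be the graph of pairs at distance $\delta'$. Then $f(y)\ge\deg_Hy$ and $\sigma\ge2$, which suffices for $|Y|\le5$. For $|Y|=6$ we need $\sigma\ge5$. If $\sigma\le4$, then $H$ has at most two edges. So $Y$ splits into two triples with all nine distances between them equal to $\delta$. This is impossible, since at most two points of $\R^3$ are at distance $\delta$ from three given points.

\medskip\noindent\emph{Case 4: $a=3$.}
Here $r=j=1$. Let $\delta$ be the distance with $r_\delta=1$. Put $t=|Y|\le12$, and let $t_i$ be the number of $y$ with $\dim S_y\ge i$. By Lemma~\ref{lem:small}~(1),
\[|S|=t+\Sigma,\qquad\text{where }\Sigma=t_1+t_2+t_3 .\]
The point $y$ and the points flat for it lie in an affine subspace of dimension $3-\dim S_y$. So $f(y)=0$ if $\dim S_y=3$, and $f(y)\le2$ if $\dim S_y=2$, by Lemma~\ref{lem:exact}~(2). From \eqref{eq:T} we get $t_3\le1$ and $\binom{t_2}2\le2(t_2-t_3)$. Hence $t_2+t_3\le5$ and $|S|\le2t+5$. This settles $t\le7$.

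Let $t\ge8$. Write $y\to y'$ if $y'\ne y$ is not flat for $y$. In that case $|y-y'|=\delta$ and $y'\not\to y$.

Suppose that seven points of $Y$ are coplanar. Then $t=8$ by Lemma~\ref{lem:exact}~(3). A point with $\dim S_y\ge2$ has at least five points at distance $\delta$, whereas a vertex of the polygon has at most four. So $t_2\le2$, and $|S|\le8+8+2+1=19$.

Suppose now that no plane contains seven points of $Y$. If $\dim S_y=1,2,3$, then at least $t-6$, $t-3$, $t-1$ arrows leave $y$ respectively. Let $\mu$ be the number of pairs at distance $\delta$. Then $(t-6)t_1+3t_2+2t_3\le\mu$, that is,
\begin{equation}\label{eq:count}
(t-6)\Sigma\le\mu+(t-9)t_2+(t-8)t_3 .
\end{equation}

In the graph of these $\mu$ pairs, three vertices have at most two common neighbors. So $\sum_y\binom{\deg y}3\le2\binom t3$. By convexity, $\mu\le21,26,31,36$ for $t=8,9,10,11$. Indeed, one more edge would make the sum at least $120,180,260,340$, while the upper bounds are $112,168,240,330$. For $t=12$, the set $Y$ is an icosahedron and $\mu\le30$.

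We also have $t_2\le2$ if $t\ge9$. Otherwise take three points with $f\le2$. Among their at most six relations ``$y'$ is flat for $y$'', at least three hold within the triple. So at least $t-6\ge3$ other points are at distance $\delta$ from all three, a contradiction.

Now \eqref{eq:count} gives the following bounds.
\begin{center}
\begin{tabular}{cccccc}
\hline
$t$&8&9&10&11&12\\ \hline
$(t-6)\Sigma\le$&21&27&35&43&40\\
$t+\Sigma\le$&18&18&18&19&18\\ \hline
\end{tabular}
\end{center}
This completes the proof.
\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $S$ be a degenerate configuration with at most five colors. Then $|S|\le21$. If {\rm (B)} holds with constants tending to $0$, then $|S|\le19$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:split} we may assume $r=0$. Then $W\perp U$, so $e\le2$. Lemmas~\ref{lem:product}~(1) and~\ref{lem:small} give the following bounds on $|S|$.
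\begin{center}
\begin{tabular}{ccccc}
\hline
&$a=1$&$a=2$&$a=3$&$a=4$\\ \hline
$e=1$&$2\cdot9$&$3\cdot7$&$4\cdot5$&$5\cdot3$\\
$e=2$&$3\cdot5$&$5\cdot4$&$7\cdot3$&$9\cdot2$\\ \hline
\end{tabular}
\end{center}
This proves the first claim.

Assume (B). Take distinct $x,x'\in S_y$ and distinct $z,z'\in S_{y'}$, where $y\ne y'$. Since $r=0$, the four values of $\rho$ in (B) are equal. Hence $u(x,x')\perp u(z,z')$. So the spaces $V(S_y)$ are orthogonal to each other and to $U$, and $\sum_y\dim S_y\le2$. Either one cluster has at most $N_2(4)\le9$ points, or two clusters have at most $N_1(4)\le5$ points each, and all other clusters are single points. Since $|Y|\le9$, we get $|S|\le17$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If no $\eps$ works, we take $22$-point subsets of counterexamples with $\eps\to0$. A subsequence is a configuration with $22$ points and at most five colors. It is nondegenerate by Lemma~\ref{lem:degenerate}. So its skeleton has $22$ points and at most five distances, contrary to $g_3(5)=20$.

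For sharpness, take $X_L$ from \eqref{eq:prism} with $L$ large. Round each nonzero distance to the nearest of $1,\sqrt3,2,L,2L$. The resulting $\rho$ satisfies (A) with $\eps=4/L$.

(2) Suppose that the claim fails for some $\eta$. Then there are counterexamples with $20$ or $21$ points and $\eps\to0$. By Lemma~\ref{lem:BA}, a subsequence is a configuration $S$. It is nondegenerate by Lemma~\ref{lem:degenerate}. By Theorem~\ref{thm:known}~(3), its skeleton $Y$ is a regular dodecahedron, and $|S|=20$. Each of the at most five colors determines a distance of $Y$, so the colors correspond bijectively to the five distances. Far enough along the sequence, the natural bijection from $S$ to $x_0+(\diam S)Y$ has all the required properties. This is a contradiction.
\end{proof}

\section{Nearly equal distances, norms and manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:near}]
Suppose that no six squared distances of $X$ pairwise differ by more than $\eps$. Choosing intervals greedily from the left, we cover the squared distances by five intervals of length $\eps$. For $x\ne z$, let $\rho(x,z)^2$ be the left endpoint of the interval containing $|x-z|^2$. The left side of (B) is then at most $4\eps$, and it vanishes if $x=x'$ or $z=z'$. Since all distances are at least $1$, (B) holds with $4\eps$. So $|X|\le20$ when $\eps$ is small.

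Rounding the distances themselves gives (A) with $2\eps$ in the same way, and hence $|X|\le21$. Together with \eqref{eq:prism}, this proves $M_5(3)=21$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Let $\xi$ be the gradient of $\|\cdot\|$ at a point $x\ne0$ where it exists. Then $|\xi|\le1+\delta$ and $\langle\xi,x\rangle=\|x\|\ge|x|$. Hence $|\xi-x/|x||^2\le2\delta+\delta^2$. So the Lipschitz function $\|\cdot\|-|\cdot|$ has Lipschitz constant at most $\sqrt{2\delta+\delta^2}$. This is (A) for $\rho(x,z)=\|x-z\|$, and Theorem~\ref{thm:main}~(1) applies.

For sharpness, take $\|x\|=\max\{|x|,(1+\delta)|x_3|\}$. If $L$ is large, the distances of $X_L$ in this norm are exactly $1,\sqrt3,2,(1+\delta)L$ and $2(1+\delta)L$.
\end{proof}

In $S^3$ or $H^3$, a \emph{regular dodecahedron} consists of the points at a fixed distance $R$ from a center, in the directions of the vertices of a Euclidean one.

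\begin{proof}[Proof of Corollary~\ref{cor:riem}]
Choose coordinates at the given point $p$ in which the metric at $p$ is standard, and let $\rho$ be the geodesic distance. The function $\rho(x,z)^2$ is smooth near $(p,p)$. Its matrix of mixed derivatives $\partial^2\rho^2/\partial x_i\partial z_l$ equals $-2I$ at $(p,p)$. So this matrix is within $\eps$ of $-2I$ when $x$ and $z$ lie in a small coordinate ball. Integrating over the segments $[x',x]$ and $[z',z]$ gives (B). The first claim follows from Theorem~\ref{thm:main}~(2).

Now let $X$ be a $20$-point $5$-distance set of small diameter in $S^3\subset\R^4$ or $H^3\subset\R^{3,1}$. By homogeneity, Theorem~\ref{thm:main}~(2) applies. It shows that the Gram matrix of $X$ is a linear combination of the distance matrices of the dodecahedral graph. In particular its row sums are equal, and they are nonzero because the diameter is small.

Let $c$ be the mean of the vectors in $X$. The vectors $x-c$ lie in the Euclidean $3$-space $c^\perp$. Their Gram matrix is nonzero, has rank at most $3$, has zero row sums, and lies in the same algebra. The primitive idempotents of this algebra have ranks $1,3,3,4,4,5$, and both idempotents of rank $3$ are Gram matrices of regular dodecahedra \cite[Section 2]{NS}. Our Gram matrix is a positive multiple of one of these two. Hence $X$ is a regular dodecahedron.

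Finally, consider two vertices of a regular dodecahedron in $S^3$ whose directions make an angle $\theta$. Their distance $l$ satisfies $\sin(l/2)=\sin R\sin(\theta/2)$. In $H^3$ the relation is $\sinh(l/2)=\sinh R\sin(\theta/2)$. Let $\tau=(1+\sqrt5)/2$. The two smallest angles have $\sin(\theta/2)=1/(\sqrt3\tau)$ and $1/\sqrt3$. So $R$ is itself a distance between vertices if $R=\pi/3$ in $S^3$, and if $\cosh(R/2)=\sqrt3\tau/2$ in $H^3$. Adding the center gives a $5$-distance set with $21$ points.
\end{proof}

\section{Diameter graphs and $6$-distance sets}

The \emph{diameter graph} of $X$ joins the pairs at distance $\diam X$. As in \cite{NS}, we look for a large independent set in it. We use two known results.

First, the diameter graph of $n\ge4$ points in $\R^3$ has at most $2n-2$ edges, and it embeds in the projective plane so that all odd cycles are noncontractible; see Swanepoel \cite{Sw}.

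Second, the \emph{face-width} of such an embedding is the least number of vertices on a noncontractible simple closed curve that meets the graph only in vertices. By Randby \cite{Ran}, an embedded multigraph that is minor-minimal of face-width $k$ has exactly $2k^2-k$ edges. So every embedded graph of face-width $k$ has at least that many edges.

The argument of the next lemma is due to Esperet and Stehl\'{\i}k \cite{ES18}.

\begin{lemma}\label{lem:45}
The diameter graph of $45$ points in $\R^3$ has an independent set of size $20$.
\end{lemma}
\begin{proof}
The graph has at most $88<2\cdot7^2-7$ edges, so its face-width is at most $6$. Delete the vertices on a curve that attains the face-width. The remaining graph lies in a disc, so it has no odd cycle. It has at least $39$ vertices, and one side of a bipartition has at least $20$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $X\subset\R^3$ has six distances and contains a regular dodecahedron $\mathcal D$ with $\diam\mathcal D<\diam X$. Then $|X|\le32$.
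\end{lemma}
\begin{proof}
Center $\mathcal D$ at the origin, and scale it so that its squared distances form the set $B=\{\tau^{-2},1,2,\tau^2,3\}$. Put $D=\diam X$, and let $x\in X\setminus\mathcal D$. Since $g_3(5)=20$, the point $x$ is at distance $D$ from some vertex of $\mathcal D$. In particular $x\ne0$. For all $v\in\mathcal D$,
\[|x+v|^2+|x-v|^2=\sigma:=2|x|^2+\tfrac32,\qquad|x+v|^2-|x-v|^2=4\langle x,v\rangle .\]
Since $D^2>3$, we have $\sigma>3+\tau^{-2}$. The only number greater than $3+\tau^{-2}$ with two representations as an unordered sum of two elements of $B$ is $4=1+3=2+2$.

Suppose $\sigma=4$. Then $|x|^2=5/4$ and $D^2=4-\tau^{-2}$. So $4\langle x,v\rangle\in\{0,\pm2,\pm2\tau\}$ for all $v$, and $2\tau$ occurs. Hence $\sum_v(4\langle x,v\rangle)^2$ is irrational. But $\sum_vvv^{\top}=5I$, so this sum equals $80|x|^2=100$, a contradiction.

Thus $\sigma\neq4$, and $\langle x,\cdot\rangle$ takes at most four values on $\mathcal D$. Start at a vertex $v$ where this function is smallest, and follow edges along which it increases. Within three steps we reach the face $F$ where it is largest. Now $-v\in F$, and $-v$ is five edges away from $v$. So $F$ is neither a vertex nor an edge, and it is a pentagon.

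Hence $x$ lies on one of the twelve rays from the origin through the centers of the pentagons. The largest distance to $\mathcal D$ increases strictly along each ray, and it equals $D$ at $x$. So each ray contains at most one point of $X\setminus\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Suppose that $X\subset\R^3$ has $45$ points and at most six distances. By Lemma~\ref{lem:45}, some $20$ of its points avoid the diameter, and so have at most five distances. They form a regular dodecahedron by Theorem~\ref{thm:known}~(3). Lemma~\ref{lem:extend} then gives $|X|\le32$, a contradiction.
\end{proof}

\end{document}
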